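\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Size Overhead of Pairwise Spanners at Every Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\cP$-pairwise $\alpha$-spanner of a weighted graph is a subgraph that preserves the distance of every pair in $\cP$ up to a factor $\alpha$. Its size overhead is its number of edges per pair. Let $\beta(\alpha,k)$ be the worst-case overhead for $n^{1+1/k}$ pairs in an $n$-vertex graph, as $n\to\infty$. Neiman and Shabat proved one lower bound for stretch very close to $1$, and another for general stretch. For no fixed stretch does either bound grow faster than $k$. We show that for every fixed $\alpha>1$ and all large $k$,
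\[\beta(\alpha,k)=k^{1+\Theta\left(\log\frac{\alpha}{\alpha-1}\right)},\]
where the constants in the exponent are absolute.

More precisely, for $\alpha\ge2$ and $k\ge4\alpha$ the overhead is $(k/\alpha)^{1+\Theta(1/\alpha)}$, up to constant factors. The lower bound also applies to the hopbound of hopsets. For stretch $1+\epsilon$ and $2^\kappa-1<k<2^{\kappa+1}-1$, the overhead lies between $\Omega\big(\frac{1}{\epsilon\min\{\kappa,\log(1/\epsilon)\}}\big)^\kappa$ and $O(\frac1\epsilon)^\kappa$. The previous lower bound in this range was $\Omega(\frac1{\epsilon\kappa^2})^{\kappa-1}$.
\end{abstract}

\tableofcontents

\section{Introduction}

When only some distances in a graph matter, the cost of preserving them is naturally measured per distance. In this paper we determine how this cost depends on the allowed error, up to constants in the exponent.

Let $G=(V,E)$ be an undirected $n$-vertex graph with positive edge weights, and let $\cP\subseteq V^2$. A subgraph $S$ is a \emph{$\cP$-pairwise $\alpha$-spanner} if $\dist_S(u,v)\le\alpha\dist_G(u,v)$ for all $(u,v)\in\cP$. The exact case $\alpha=1$ goes back to \cite{CE05}. Following \cite{NS24}, we call $|E(S)|/|\cP|$ the \emph{size overhead} of $S$. For $\alpha,k>1$, let $s(n,\alpha,k)$ be the number of edges needed in the worst case, over all $n$-vertex graphs and all sets of at most $n^{1+1/k}$ pairs. Define
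\[\beta(\alpha,k)=\limsup_{n\to\infty}\frac{s(n,\alpha,k)}{n^{1+1/k}}~.\]

A closely related object is an \emph{$(\alpha,h)$-hopset}. This is a set of new edges, each weighted by the distance between its ends, whose addition gives every pair an $\alpha$-approximate path with at most $h$ edges. Throughout, $c$ and $C$ are positive absolute constants that may change between statements, and $\log$ is in base $2$.

\subsection{Near-exact Pairwise Spanners}

Suppose that $2^\kappa-1<k<2^{\kappa+1}-1$ for an integer $\kappa$. Constructions of near-exact pairwise spanners from hopsets were given in \cite{KP22,ES23}. Together with the hopsets of \cite{EN19,HP19}, they yield $\beta(1+\epsilon,k)\le O(\kappa/\epsilon)^\kappa$. The main theorem of \cite{NS24} (Theorem 7 in the arXiv version) adapts the graphs of \cite{ABP18}. In our notation it states that
\[\beta(1+\epsilon,k)\ge\Omega\Big(\frac1{\epsilon\kappa^2}\Big)^{\kappa-1}\qquad\text{for $\kappa\ge3$ and $\epsilon<\tfrac1{12(\kappa-1)}$.}\]
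The two bounds have different powers of $1/\epsilon$. Moreover, the lower bound becomes trivial when $\kappa$ is much larger than $\epsilon^{-1/2}$, so it says nothing about growth in $k$ at a fixed stretch.

\medskip\noindent{\bf Our Results:} For all $\kappa\ge1$ and $0<\epsilon\le\frac12$ we prove (Theorems \ref{thm:lownear} and \ref{thm:upnear})
\begin{equation}\label{eq:near}
\Big(\frac{c}{\epsilon\min\{\kappa,\log(1/\epsilon)\}}\Big)^\kappa\le\beta(1+\epsilon,k)\le\Big(\frac C\epsilon\Big)^\kappa~.
\end{equation}
For fixed $k$ this determines the power of $1/\epsilon$. For fixed $\epsilon$ it shows that the overhead is polynomial in $k$, of degree between $\log\frac1\epsilon-\log\log\frac1\epsilon-O(1)$ and $\log\frac1\epsilon+O(1)$.

\subsection{Larger Stretch}

For larger $\alpha$, it was shown in \cite{NS24} that the overhead is $\Omega(k/\alpha)$ and $O(k^{1+O(1/\log\alpha)}/\alpha)$. The same gap appears for hopsets of size about $n^{1+1/k}$ \cite{BP20,NS22}. These bounds leave open whether constant stretch permits overhead $O(k)$. On the related problem of all-pairs spanners in unweighted graphs, \cite{CL26} recently achieved multiplicative stretch $O(\log k)$ with additive stretch $O(k)$.

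\medskip\noindent{\bf Our Results:} Our main result is that for all $\alpha\ge2$ and $k\ge4\alpha$ (Theorems \ref{thm:lowlarge} and \ref{thm:uplarge}),
\begin{equation}\label{eq:large}
c\Big(\frac k\alpha\Big)^{1+c/\alpha}\le\beta(\alpha,k)\le C\Big(\frac k\alpha\Big)^{1+C/\alpha}~.
\end{equation}
Thus the overhead is superlinear in $k$ at every constant stretch, and it is $O(k/\alpha)$ if and only if $\alpha=\Omega(\log k)$. The lower bound extends to hopsets (Corollary \ref{cor:hop}). It also shows that just $n$ pairs may require $n(\log n)^{1+c/\alpha}$ edges (Corollary \ref{cor:linear}).

Since $\beta$ is non-increasing in $\alpha$, the bounds (\ref{eq:near}) and (\ref{eq:large}) combine into the formula in the abstract. We do not determine the exponent exactly: the constants in (\ref{eq:large}) do not match, and a factor $\min\{\kappa,\log\frac1\epsilon\}$ remains in the base of (\ref{eq:near}). All of our hard instances are weighted.

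\subsection{Technical Overview}

\subsubsection{Lower Bound for Near-exact Pairwise Spanners}

We keep the recursive scheme of \cite{AB17,ABP18}, including Behrend's use of spheres \cite{Beh46} and the alternation of two labels. The additional factor $1/\epsilon$ comes from a base case like the one that \cite{ABP18} use for hopsets.

In these graphs, heavy connecting edges penalize backward moves. Every level spends a share of the path's length on its own connectors, so each share is about $1/\kappa$. We use no connectors. A label is instead read at the end of a heavy \emph{window}, during which it cannot change. The window contains lower levels of the construction, so the same length serves many levels.

\subsubsection{Lower Bound for Large Stretch}

In a random graph of degree $D$, a ball of radius $r$ has about $D^r$ vertices, and this limits the overhead to $O(k/\alpha)$. We need balls that grow more slowly, while the demand paths still have no short detours.

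We lower the exponential growth rate repeatedly. In each round we join many copies of the current graph, indexed by the states of a high-dimensional \emph{lamplighter} process: heads move along tapes and rewrite the bits they pass. A demand path has a hidden direction for each head. Its heads drift and write many fresh bits, so its endpoint is hard to hit by any other walk. A walk that often switches between demand paths has diffusing heads. It keeps overwriting the same bits, and so reaches few vertices. This contrast is familiar from random walks on lamplighter groups; see \cite{KV83}.

A walk can avoid diffusion by following one demand path for a while, but during this time it makes no choices. We show that it must spend an $\Omega(1/\alpha)$ fraction of its length in this way, on average, at each of $\Theta(\log\alpha)$ scales. One round therefore lowers the rate by a factor $1-\Omega(\frac{\log\alpha}\alpha)$, and multiplies lengths by $\alpha^{O(1)}$. Iterating gives the exponent $1+\Omega(1/\alpha)$.

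\subsubsection{Upper Bounds}

As in \cite{KP22,ES23}, a set of pairs that is polynomially smaller than $\cP$ can be connected at negligible cost. We use such auxiliary pairs to jump over most of each demand path. For small stretch they come from the hierarchy of \cite{TZ06}, and we give an analysis that loses no factor $\kappa$. For large stretch we follow the sample, link and prune scheme of \cite{CL26}. We apply it to subpaths of the demand paths instead of vertices, and subdivide these slightly faster in order to keep the stretch bounded.

\subsection{Organization}

Section \ref{sec:pre} collects the tools we use. Section \ref{sec:low} contains the lower bounds, and Section \ref{sec:up} the upper bounds.

\section{Preliminaries}\label{sec:pre}

\begin{fact}[\cite{ES23}]\label{fact:es}
For every integer $k'\in[3,\log n]$ and $0<\epsilon\le1$, every set $\cQ$ of pairs has a pairwise $(1+\epsilon)$-spanner with $O_{\epsilon,k'}(|\cQ|+n^{1+1/k'})$ edges. In particular, for fixed $k,\epsilon,\eta>0$, any $O(n^{1+1/k-\eta})$ pairs have a pairwise $(1+\epsilon)$-spanner with $o(n^{1+1/k})$ edges.
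\end{fact}

\begin{fact}[\cite{TZ06}; see also \cite{HP19}]\label{fact:tz}
For every $\kappa\ge1$ there are sets $V=A_0\supseteq\dots\supseteq A_\kappa\supseteq A_{\kappa+1}=\emptyset$ with the following property. Put $r_i(v)=\dist(v,A_i)$, where the distance to $\emptyset$ is infinite. The number of pairs $(u,v)$ such that $u,v\in A_i$ and $\dist(u,v)<r_{i+1}(u)$ for some $i\le\kappa$ is $O(\kappa n^{1+1/(2^{\kappa+1}-1)})$.
\end{fact}

\begin{definition}
A family of edge-disjoint shortest paths is \emph{$(\alpha,b)$-hard}, for $b>0$, if for each member $\pi$, every $\alpha$-approximate path between the ends of $\pi$ contains at least $b$ edges of $\pi$.
\end{definition}

Members of such a family have distinct pairs of ends, and any $p$ of these pairs require $bp$ edges. Hence $\beta(\alpha,k)\ge b$ whenever there are arbitrarily large $(\alpha,b)$-hard families with at least $n^{1+1/k}$ members, where $n$ is the number of vertices.

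\section{Lower Bounds for Pairwise Spanners}\label{sec:low}

\subsection{Near-exact Pairwise Spanners}

Fix $\kappa\ge1$ and $0<\epsilon\le\frac12$. Put $\mu=\min\{\kappa,\log\frac1\epsilon\}$ and $\delta=\frac1{5\mu}$. Let $m$ be the largest even integer with $m\le\frac{\delta}{200\epsilon}$, and assume for now that $m\ge2$.

\paragraph{Blocks and weights.}
The graph has layers $0,\dots,L$, where $L=m^\kappa$. \emph{Step} $x$ leads from layer $x$ to layer $x+1$. For $0\le j\le\kappa$ and $i\ge0$, the $i$-th \emph{$j$-block} consists of the steps between layers $im^j$ and $(i+1)m^j$, and its \emph{sign} is $(-1)^i$. The $m$ $(j-1)$-blocks inside a $j$-block are its \emph{sub-blocks}.

Let $u$ be the probability distribution on $\{0,\dots,m-1\}$ proportional to $2^{-\min\{i,m-1-i\}}$, and let $q(i)=\frac{1-\delta}m+\delta u(i)$. Then $q(i)\ge\frac1{2m}$, we have $q(0)=q(m-1)\ge\delta/4$, and consecutive values of $q$ are within a factor $2$.

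If $x$ has base-$m$ digits $x_1,\dots,x_\kappa$, all edges in step $x$ get weight $w(x)=\prod_iq(x_i)$. The steps have total weight $1$. The digit strings of two consecutive $j$-blocks have the form $(\dots,i,m-1,\dots,m-1)$ and $(\dots,i+1,0,\dots,0)$. So these blocks have weights within a factor $2$ of each other.

\paragraph{Vertices and routes.}
Let $d,N$ be integers. A vertex is a tuple $(x,y_1,\dots,y_\kappa)$, where $x$ is a layer and the \emph{register} $y_j$ lies in $(\mathbb Z_{m^jN})^{2^{j-1}d}$. Residues are identified with their least nonnegative representatives, so registers have Euclidean norms. For $j\ge2$, the register $y_j$ has two halves, each with the dimension of $y_{j-1}$.

A \emph{route} is specified by a vertex in layer $0$ and a \emph{direction} $a\in\{0,\dots,N-1\}^d$. In step $x$ it makes the following updates simultaneously, using the values from layer $x$.
\begin{itemize}
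\item It adds $a$ to $y_1$.
\item For each $j\ge2$ with $m^{j-1}\mid x$, it adds $y_{j-1}$ to the first half of $y_j$ if $x/m^{j-1}$ is even, and to the second half otherwise.
\end{itemize}
Each addition to $y_j$ is multiplied by the sign of the $j$-block that contains step $x$.

Along a route, the value of $y_j$ in layer $im^j$ depends only on the parity of $i$. Call these two values $u_j^0$ and $u_j^1$. Indeed, a $1$-block adds $\pm ma$ to $y_1$, and by induction a $j$-block adds $\pm\frac m2(u_{j-1}^0,u_{j-1}^1)$ to $y_j$, with alternating signs.

The \emph{signature} of a route is the list of the norms of $a$ and of $u_j^0,u_j^1$ for $j<\kappa$. We keep only the routes with the most common signature, and let $G$ be their union.

\begin{lemma}\label{lem:count}
The routes of $G$ are edge-disjoint shortest paths. If $k>2^\kappa-1$, then for a suitable $d$ and all large $N$ there are at least $n^{1+1/k}$ of them.
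\end{lemma}
\begin{proof}
Routes are shortest because they use every step once. An edge reveals $a$ through the change in $y_1$. Given $a$, each step is invertible, by recovering $y_1,y_2,\dots$ in order. So an edge determines its route.

For fixed $d$ we have $n=O(N^{(2^\kappa-1)d})$. There are at least $N^{2^\kappa d}$ routes and $O(N^{4\kappa})$ signatures. It suffices to choose $d$ with $\frac{d-4\kappa}{(2^\kappa-1)d}>\frac1k$.
\end{proof}

Fix a route $\pi$, and a path $W$ between its ends of length at most $1+\epsilon$. Let $Z$ be the set of steps that $W$ traverses backward at least once, so $w(Z)\le\epsilon/2$. Let $v(x)$ be the vertex from which $W$ first takes step $x$ forward, and let $v(L)$ be the last vertex of $W$. We say that $y_j$ is \emph{correct} in layer $x$ if $v(x)$ agrees with $\pi$ in this register. In layers $0$ and $L$ all registers are correct.

A $1$-block is \emph{clean} if none of its steps is in $Z$. For $j\ge2$, the \emph{window} of a $(j-1)$-block is the $(j-2)$-block immediately before it, if there is one. A $j$-block is \emph{clean} if none of its sub-blocks has a window contained in $Z$.

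\begin{lemma}\label{lem:convex}
Let $B$ be a clean $j$-block such that $y_j$ is correct at both ends of $B$. Then $y_j$ is correct in all layers of $B$. If $j\ge2$, then $y_{j-1}$ is correct at the start of every sub-block of $B$. If $j=1$, then the first forward traversal of each step of $B$ has the direction of $\pi$.
\end{lemma}
\begin{proof}
Let $x$ be a step of $B$. From $v(x)$ to $v(x+1)$, the path $W$ takes one forward edge, and then a walk that starts and ends in layer $x+1$ without going above it. We claim that this walk has no net effect on $y_j$.

For $j=1$ the walk is empty. For $j\ge2$, let $x'$ be the first step of the sub-block containing $x$. This is the last step up to $x$ that updates $y_j$. Whenever the walk descends through step $x'$, it later climbs back. In between it does not use the first step of the window of this sub-block, since otherwise the whole window would be in $Z$. Hence it changes neither $y_{j-1}$ nor $y_j$ in between, and the two traversals of $x'$ cancel. This proves the claim.

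Thus only first forward traversals contribute to $y_j$. Let $j\ge2$, and let $z_0,\dots,z_{m-1}$ be the values of $y_{j-1}$ at the vertices $v(x)$ that start the sub-blocks. Correctness at both ends gives $\sum_{i\text{ even}}z_i\equiv\frac m2u_{j-1}^0\pmod{m^jN}$, where $u^0_{j-1}$ belongs to $\pi$. Both sides have entries in $[0,m^jN)$, so they are equal.

Each of these $z_i$ has the same norm as $u_{j-1}^0$, because all routes have one signature. By strict convexity of the Euclidean ball, they all equal $u_{j-1}^0$. Odd $i$ are handled in the same way, and for $j=1$ the argument applies to the $m$ directions. All additions to $y_j$ therefore agree with those of $\pi$.
\end{proof}

Call a step \emph{good} if, for every $j\ge1$, both its $j$-block and the next $j$-block (if any) are clean.

\begin{lemma}\label{lem:good}
In every good step, $W$ uses the edge of $\pi$. The good steps have total weight at least $3/4$.
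\end{lemma}
\begin{proof}
Let $x$ be good. We show by downward induction on $j$ that $y_j$ is correct at both ends of the $j$-block of $x$ and of the next one. This is clear for $j=\kappa$. Each of the corresponding layers for $j-1$ is either $L$ or the start of a sub-block of one of these two $j$-blocks, so Lemma \ref{lem:convex} gives the inductive step. By the same lemma, $v(x)$ lies on $\pi$ and the next edge has the direction of $\pi$.

Now let $B$ be an unclean block, and let $I$ be the union of $B$ and the preceding block of its level. Then $w(I)\le3w(B)$. The set $Z\cap I$ contains either a step of the $1$-block $B$, of weight at least $w(B)/2m$, or a window, of weight at least $\frac12\cdot\frac{w(B)}{2m}\cdot\frac\delta4$. So $w(Z\cap I)\ge\frac{\delta}{48m}w(I)$.

These intervals $I$ cover all steps that are not good. A minimal subfamily with the same union covers each step at most twice. Hence the union has weight at most $\frac{96m}\delta w(Z)\le\frac14$.
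\end{proof}

\begin{theorem}\label{thm:lownear}
For every integer $\kappa\ge1$, every $k>2^\kappa-1$ and every $0<\epsilon\le\frac12$,
\[\beta(1+\epsilon,k)\ge\Big(\frac c{\epsilon\min\{\kappa,\log(1/\epsilon)\}}\Big)^\kappa~.\]
\end{theorem}
\begin{proof}
If $m<2$, the claimed bound is at most $1$, and the edges of a complete bipartite graph form a $(1+\epsilon,1)$-hard family. So let $m\ge2$.

Call a digit $i$ \emph{heavy} if $q(i)>2/m$. Then $q(i)\le2\delta u(i)$, so the heavy digits have total probability at most $2\delta$. By Markov's inequality, the steps with more than $h=\lfloor4\delta\kappa\rfloor$ heavy digits have total weight below $1/2$. Every other step has weight at most $(2/m)^{\kappa-h}$. By Lemma \ref{lem:good}, $W$ therefore uses at least $\frac14(m/2)^{\kappa-h}$ edges of $\pi$.

If $\mu=\kappa$ then $h=0$. Otherwise $m^h\le(1/\epsilon)^{\kappa/\mu}=2^\kappa$. So the routes are $(1+\epsilon,(m/16)^\kappa)$-hard, and Lemma \ref{lem:count} completes the proof.
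\end{proof}

\subsection{Large Stretch}

Let $c_0,c_1>0$ be absolute constants, fixed in Lemmas \ref{lem:lamp} and \ref{lem:tame} respectively. Given $\alpha\ge2$, choose an integer $a=\Theta(\alpha)$ that exceeds a sufficiently large absolute constant and satisfies $c_0a/5\ge2\alpha$. Put
\[\rho=\frac{c_0a}5~,\qquad\theta=\frac{c_1\ln a}a~.\]

\begin{definition}
A \emph{gadget of length $t$} is an edge-disjoint union of paths, called \emph{routes}. Its vertices have heights, and the weight of an edge is the difference between the heights of its ends. All routes pass through the same increasing sequence of heights, from $0$ to $t$. The ends of a route are its \emph{ports}, and they lie on no other route. The gadget is \emph{$\gamma$-good} if it has the following properties.
\begin{description}
\item[(G)] For every port $u$, we have $\sum_ve^{-\gamma\dist(u,v)}\le1$, where $v$ ranges over all other ports.
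\item[(R)] For every route $\pi$, if the weights on $\pi$ are multiplied by $\rho$, then the distance between its ports becomes $\rho t$.
\item[(S)] There are at most $e^{10a\gamma t}$ routes.
\end{description}
\end{definition}

Deleting routes preserves these properties. Our initial gadget is a star with $2D$ edges of weight $1/2$, paired into $D$ routes. It has length $1$ and is $\ln(2D)$-good. Copies of its middle vertex will be called \emph{centers}.

We now describe one round of the construction. Fix a $\gamma$-good gadget $Z$ of length $t$ with $p$ routes, and suppose that $g=\gamma t\ge2$. Fix an integer $m\in[a^5,a^{11}]$, and put $d=\lceil a^2g\rceil$ and $\eta=\frac1{100m}$.

\subsubsection{The Construction}

Let $M\in[2m,3m]$ be a multiple of $a$. A \emph{head} moves on the cycle $\mathbb Z_M$, which carries a one-bit \emph{lamp} at each multiple of $a$. Choose a hidden direction $s\in\{\pm1\}$ uniformly. Given $s$, choose independent \emph{signs} $\xi_0,\dots,\xi_{m+1}\in\{\pm1\}$, each equal to $s$ with probability $3/4$. The head positions satisfy $y_x=y_{x-1}+\xi_x$, with $y_{-1}$ uniform. The vector $\tau_0$ of lamps is uniform, and $\tau_{x+1}$ is obtained from $\tau_x$ by resampling the lamp at $y_x$, if there is one.

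We run $d$ independent copies of this process, called \emph{coordinates}. The \emph{state} $\sigma_x$ consists of the triples $(y_{x-1},y_x,\tau_x)$ of all coordinates. Even given the hidden directions and the signs, the position and lamps at any one time are uniform. So each $\sigma_x$ is uniform on a set $\Sigma$ of size $(2M2^{M/a})^d$.

\begin{lemma}\label{lem:lamp}
Let $x\ne x'$, and condition on $\sigma_x$. In each coordinate, $\E\xi_{x'}=\xi_x/4$. Moreover, every value of $\sigma_{x'}$ has probability at most $e^{-c_0ag|x-x'|}$, for an absolute constant $c_0>0$.
\end{lemma}
\begin{proof}
The first claim follows from $\E[s\mid\sigma_x]=\xi_x/2$. For the second, consider one coordinate and put $h=|x-x'|$. The sign $\xi_{x'}$ takes each value with probability at most $5/8$.

Given all signs, the lamps at the $h$ head positions between the two times are uniform in $\sigma_{x'}$. By Hoeffding's inequality, these positions span a distance of at least $(h-1)/4$, except with probability $e^{-(h-1)/32}$. So each triple has probability at most
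\[\min\Big\{\tfrac58,\;e^{-(h-1)/32}+2^{1-(h-1)/(4a)}\Big\}\le e^{-c_0h/a}~.\]
Now multiply over the $d\ge a^2g$ coordinates.
\end{proof}

For each \emph{block} $x\in\{1,\dots,m\}$ and each $\sigma\in\Sigma$, take a copy $Z_{x,\sigma}$ of $Z$. Double all weights in the first $a^3$ and last $a^3$ blocks, and stack the blocks in order of height.

Draw $\lfloor\eta|\Sigma|p\rfloor$ independent \emph{candidates}. A candidate consists of a run $\sigma_0,\dots,\sigma_{m+1}$ of the process, together with an independent uniform route of $Z$ for every block, called its \emph{type} there. In block $x$ it \emph{occupies} the route of its type in $Z_{x,\sigma_x}$. Blocks $0$ and $m+1$ are fictitious, and serve only to make the notation uniform.

Discard every candidate that occupies the same route as another one in some block $1,\dots,m$. For each remaining candidate, glue its $m$ routes end to end. Delete all other routes. The result is a gadget $Z^*$ of length $(m+2a^3)t$.

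The gluing points and the two ends of a candidate are its \emph{junctions}. Its junction between blocks $x$ and $x+1$ has head positions $y_x$. Passing this junction, in either direction, changes only lamps at these positions.

\subsubsection{Excursions}

The junctions on a path in $Z^*$ cut it into passages, each inside one copy of $Z$. A passage between the two ports of one route may be assumed to follow that route. Any other passage is called a \emph{switch}. The switches cut the path into \emph{segments}, each of which follows one candidate.

Among the shortest paths between two ports, consider one with the fewest segments. Its segments follow distinct candidates. Otherwise we could replace the part between two of them by their common candidate, whose length is just the difference in height. If the weights on a candidate $\pi$ are multiplied by $\rho$, the same holds for the segments that do not follow $\pi$.

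We count such paths through the following notion, which refers to all candidates, including discarded ones. Fix a candidate $\pi$ and one of its ports $u_0$ in some copy. An \emph{excursion} is a sequence of $r\ge1$ moves, using distinct candidates other than $\pi$. Move $i$ switches from the current port $u_{i-1}$ to another port $v_i$ of the same copy. It then leaves through $v_i$ along a candidate that occupies it, passes $\ell_i\ge1$ junctions, and arrives at a port $u_i$ of another copy. The last move may arrive in a fictitious block.

The \emph{itinerary} lists the numbers $\ell_i$, and the ports $v_i,u_i$ viewed as ports of $Z$. It determines the blocks visited, but not the states. Put
\[X=\sum_i\dist_Z(u_{i-1},v_i)~,\qquad F=\sum_i(\ell_i-1)~.\]
The \emph{chain} of an itinerary generates states as follows: for each move, it takes a fresh run of the process, conditioned on the current state in the current block.

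\begin{lemma}\label{lem:moment}
Let $\phi\ge0$ be a function of an itinerary and of the states visited. Suppose that for every itinerary, the mean of $\phi$ under its chain is at most $\bar\phi$. Then, given $\pi$, the sum of $e^{-\gamma X-F}\phi$ over all excursions from $u_0$ has expectation at most $4\eta\bar\phi$.
\end{lemma}
\begin{proof}
Fix an itinerary with $r$ moves. There are at most $(\eta|\Sigma|p)^r$ choices of candidates. Each candidate has the required starting state and the two required types with probability $1/(|\Sigma|p^2)$. Conditioned on all these events, the states follow the chain. So the itinerary contributes at most $(\eta/p)^re^{-\gamma X-F}\bar\phi$.

Now sum over the moves, from last to first. There are $p$ choices of $u_i$, the sum of $e^{-(\ell_i-1)}$ is less than $2$, and the sum over $v_i$ is at most $1$ by (G). The total is at most $\sum_{r\ge1}(2\eta)^r\bar\phi\le4\eta\bar\phi$.
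\end{proof}

\begin{lemma}\label{lem:robust}
A given candidate $\pi$ is present in $Z^*$ and violates (R) with probability at most $1/100$.
\end{lemma}
\begin{proof}
Multiply the weights on $\pi$ by $\rho$. Take a shortest path between its ends with the fewest segments, and cut it at the junctions of $\pi$. It suffices that each part has length at least $\rho$ times its difference in height. For a part inside one copy, this is (R) for $Z$.

Any other part is an excursion from the copy of $\pi$ in some block $x$ to the copy of $\pi$ in some block $x'$, followed by a switch. Put $h=\max\{1,|x-x'|\}$. The difference in height is at most $4th$, and the length is at least $X+tF$. So a violation gives such an excursion with $e^{-\gamma X-F}\ge e^{-4\rho gh}$.

By Lemma \ref{lem:lamp}, the chain ends in the state of $\pi$ in block $x'$ with probability at most $e^{-5\rho gh}$. Here, for $x\ne x'$ we condition only on the state and type of $\pi$ in block $x$, and use the randomness of its state in block $x'$. For $x=x'$ we use the randomness of the last move. Lemma \ref{lem:moment} and Markov's inequality bound the probability of a violation by $2m^2\cdot4\eta e^{-\rho g}\le1/100$.
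\end{proof}

\subsubsection{Slower Growth}

Fix a candidate $\pi$ and one of its ends $u$. A \emph{walk} follows $\pi$ from $u$ through $\ell_0\ge1$ junctions, counting $u$, and then makes an excursion that finishes at an end of a candidate. From now on $F$ also includes $\ell_0-1$. After summing over $\ell_0$, Lemma \ref{lem:moment} holds for walks with $8\eta$ in place of $4\eta$.

Let $tS$ be the length of the walk, where each passage is measured by its distance in $Z$, doubled in the doubled blocks. Then $S$ is determined by $\ell_0$ and the itinerary, and $tS\ge X+tF$. Every port $v$ of $Z^*$ that is reachable from $u$ and is not on $\pi$ is the end of a walk with $tS\le\dist(u,v)$ that uses no discarded candidate.

The main case is that of \emph{critical} walks, namely those with
\[S\ge2a^3\qquad\text{and}\qquad F<2\theta S~.\]
Consider a critical walk. Let $b_i\in\{\ell_i-1,\ell_i\}$ be the number of copies crossed from side to side by the $i$-th segment of its excursion and the switch that follows it. Note that $\sum_ib_i\le S$.

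Let $\Lambda$ be the set of powers of two in $[a^{5/4},a^{3/2}]$, so $|\Lambda|\ge\frac13\ln a$. Choose $\lambda\in\Lambda$ to minimize
\[\Phi(\lambda)=\sum_i\min\{\lambda,\;b_i^2/\lambda\}~.\]
Summed over $\lambda\in\Lambda$, a term with $b_i\ge2$ contributes at most $4b_i\le8(\ell_i-1)$, and a term with $b_i=1$ contributes at most $2a^{-5/4}$. Hence
\[\Phi(\lambda)\le\frac{8F+2Sa^{-5/4}}{|\Lambda|}\le\frac{50c_1S}a~.\]

Call segment $i\ge1$ \emph{long} if $b_i>\lambda$ or if it is the last one. Cut each maximal run of other segments into \emph{pieces}, closing a piece as soon as its sum of $b_i^2$ reaches $\lambda^2$. Every piece then has $\sum b_i^2\le2\lambda^2$. The number of pieces and long segments together is at most
\[2+\frac{2\Phi(\lambda)}\lambda\le N~,\qquad\text{where}\quad N=\frac{200c_1\lceil S\rceil}{a\lambda}~.\]
All of this depends only on $\ell_0$ and the itinerary.

For a piece and a coordinate, the \emph{range} $R$ is the largest absolute displacement of the head from the first junction of the piece to any of its junctions. Displacements are added as integers.

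\begin{lemma}\label{lem:diffuse}
Under the chain, conditioned on everything before the piece, $\E e^{R/\lambda}\le C_1$ for an absolute constant $C_1\ge1$.
\end{lemma}
\begin{proof}
Number the segments of the piece from $1$. Let $\zeta_i$ be the sign in the copy where segment $i$ arrives, and let $\zeta_0$ be the sign in the starting copy. The head moves only when a copy is crossed, and then it moves by plus or minus the sign of that copy.

Let $Y_i$ be the displacement during segment $i$ and the following switch, so $|Y_i|\le b_i$. By Lemma \ref{lem:lamp}, given the earlier segments,
\[\E\zeta_i=\zeta_{i-1}/4~,\qquad\E Y_i=e_ib_i\zeta_{i-1}/4~,\]
where $e_i=\pm1$ is fixed by the itinerary. Put $\nu_i=\zeta_i-\zeta_{i-1}/4$ for $i\ge1$, $\nu_0=\zeta_0$, and $\nu_i=0$ for $i<0$. Then
\[\sum_{i\le h}Y_i=\sum_{i\le h}\big(Y_i-e_ib_i\zeta_{i-1}/4\big)+\sum_{j\ge1}4^{-j}\sum_{i\le h}e_ib_i\nu_{i-j}~.\]
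The first sum on the right is a martingale in $h$, with increments bounded by $2b_i$. So is each inner sum, once we remove its term with $\nu_0$, which has absolute value at most $\lambda$.

By the maximal form of Azuma's inequality, each of these martingales ever exceeds $z\lambda$ in absolute value with probability at most $2e^{-z^2/16}$. Their coefficients add up to $4/3$. Convexity now gives $\E\exp(\max_h|\sum_{i\le h}Y_i|/\lambda)=O(1)$. Finally, $R\le\lambda+\max_h|\sum_{i\le h}Y_i|$.
\end{proof}

Put $C_2=1+\ln C_1$. A critical walk is \emph{wild} if its ranges, over all pieces and coordinates, add up to more than $C_2\lambda dN$. Otherwise it is \emph{tame}. The coordinates are independent under the chain, so Lemma \ref{lem:diffuse} and Markov's inequality give
\begin{equation}\label{eq:wild}
\Pr[\text{wild}]\le e^{-dN}\le e^{-200c_1gS/\sqrt a}\le e^{-\theta gS}~.
\end{equation}

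\begin{lemma}\label{lem:tame}
Let $c_1=\frac1{1600(3C_2+2)}$. For every outcome of the construction and every integer $S_0$, the tame walks with $\lceil S\rceil=S_0$ that use no discarded candidate end in at most $e^{gS_0/3}$ different ports.
\end{lemma}
\begin{proof}
We may assume that $S_0\ge2a^3$. Fix $\lambda$, which also fixes $N$. We describe the end of the walk by giving $\ell_0$ and then going through the pieces and long segments in order. For each we say which kind it is, and give the port through which it leaves the current copy.

For a long segment we also give $\ell_i$. The port determines the candidate, so this tells us where the segment ends. For a piece we give the block and the state in which it ends.

Apart from the states, there are at most $mN(4p(m+2))^N\le e^{dN}$ possibilities, because $\ln p\le10ag$ by (S).

Consider a coordinate of a piece with range $R$. The final head positions are within $R+1$ of the head at the first junction, and only lamps within distance $R$ of that point have changed. So there are at most $f(R)=2(2R+3)2^{2R/a+1}$ possible final triples. We have
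\[\sum_{R\ge0}f(R)e^{-3R/a}=O(a^2)\le e^{\lambda/a}~.\]
There are at most $dN$ ranges, and their sum is at most $C_2\lambda dN$. Hence there are at most $e^{(3C_2+1)\lambda dN/a}$ possibilities for the states.

Since $\lambda dN/a\le400c_1gS_0$, each $\lambda$ accounts for at most $e^{gS_0/4}$ ends. Finally, $|\Lambda|e^{gS_0/4}\le e^{gS_0/3}$.
\end{proof}

\begin{lemma}\label{lem:growth}
A given end $u$ of a candidate is present in $Z^*$ and violates (G) with rate $(1-\theta)\gamma$ with probability at most $16\eta$.
\end{lemma}
\begin{proof}
The other end of $\pi$ contributes at most $e^{-(1-\theta)gm}\le1/4$ to the sum in (G). Every other reachable port contributes at most $e^{-(1-\theta)gS}$, where $S$ belongs to a walk that ends there. We distinguish four kinds of walks.
\begin{enumerate}
\item If $S<2a^3$, the walk stays in doubled blocks. Then $tS\ge2(X+tF)$, and so $(1-\theta)gS\ge\gamma X+F$.
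\item If $F\ge2\theta S$, then $(1-\theta)gS\ge\gamma X+gF-\theta gS\ge\gamma X+gF/2\ge\gamma X+F$.
\item If the walk is wild, we use $e^{-(1-\theta)gS}\le e^{-\gamma X-F}e^{\theta gS}$.
\item By Lemma \ref{lem:tame}, the ends of tame walks contribute at most
\[\sum_{S_0\ge2a^3}e^{gS_0/3-(1-\theta)g(S_0-1)}\le1/4~.\]
\end{enumerate}
Let $\phi$ be $1$ on walks of the first two kinds, $e^{\theta gS}$ on wild walks, and $0$ on tame walks. By (\ref{eq:wild}) we may take $\bar\phi=1$ in Lemma \ref{lem:moment}. So the first three kinds have expected total contribution at most $8\eta$. This contribution exceeds $1/2$ with probability at most $16\eta$.
\end{proof}

\begin{lemma}\label{lem:amplify}
There is a $(1-\theta)\gamma$-good gadget $Z'$ of length $(m+2a^3)t$. Each of its routes is a concatenation of $m$ copies of routes of $Z$, with weights doubled in the first and last $a^3$ of them. Its ratio of routes to centers is at least $1/(300m^2)$ times that of $Z$.
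\end{lemma}
\begin{proof}
A candidate is discarded with probability at most $m\eta=1/100$. Delete from $Z^*$ the routes that violate (R), or that violate (G) with rate $(1-\theta)\gamma$ at one of their ends. By Lemmas \ref{lem:robust} and \ref{lem:growth}, in some outcome at least half of the candidates survive. This leaves at least $|\Sigma|p/(300m)$ routes, in at most $m|\Sigma|$ copies of $Z$.

For (S), the logarithm of the number of routes is at most
\[\ln p+\ln|\Sigma|\le10ag+3dm/a\le10ag+6agm\le10a(1-\theta)gm~.\qedhere\]
\end{proof}

\subsubsection{The Lower Bound}

\begin{theorem}\label{thm:lowlarge}
For all $\alpha\ge2$ and $k\ge4\alpha$, we have $\beta(\alpha,k)\ge c(k/\alpha)^{1+c/\alpha}$.
\end{theorem}
\begin{proof}
Suppose first that $k<40a^7$. Then $(k/\alpha)^{1/\alpha}=O(1)$, and the known bound $\Omega(k/\alpha)$ suffices. In detail, put $k'=\lfloor k/2\rfloor\ge\alpha+1$. For infinitely many $n$, \cite[Section 3.2]{NS24} gives $\Theta(\frac\alpha{k'}n^{1+1/k'})$ pairs such that every $\alpha$-approximate path for a pair contains its shortest path, and these shortest paths cover $\Omega(n^{1+1/k'})$ edges. A random subset of $\lfloor n^{1+1/k}\rfloor$ of the pairs has overhead $\Omega(k/\alpha)$ in expectation.

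Now let $K^*=k/(40a)\ge a^6$. Start from the star with $D\ge4$ routes, and apply Lemma \ref{lem:amplify} repeatedly. After $J$ rounds let $t$ be the length, and put $K=(1-\theta)^Jt$, so that $\gamma t=K\ln(2D)\ge2$.

A round multiplies $K$ by a factor in $[m/2,2m]$. Use $m=a^5$ while $K^*/K\ge a^{11}$, and then perform one last round with $m=\lfloor K^*/(2K)\rfloor\in[a^5,a^{11}]$. We end with $K^*/8\le K\le K^*$. This schedule does not depend on $D$.

Form $G$ from the final gadget by deleting the ports and suppressing all junctions, so that only the centers remain. By (R), no parallel edges arise. The routes become edge-disjoint shortest paths. Let $p$ be their number, and let $n$ be the number of centers.

By (S), $p\le(2D)^{10aK}\le D^{k/2}$. Also, $p/n\ge D/\prod(300m^2)\ge D/K^3$, where the product is over the rounds. For $D\ge k^6$ this gives
\[p/n\ge\sqrt D\ge p^{1/k}\ge n^{1/k}~.\]

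It remains to prove hardness. Consider an $\alpha$-approximate path for a route $\pi$ in $G$, and extend it to the ports of $\pi$ in the gadget. If its edges on $\pi$ have total weight $w$, then (R) gives $\alpha t+(\rho-1)w\ge\rho t$. Since $\rho\ge2\alpha$, we get $w\ge t/2$.

A gadget edge that was doubled in $j$ rounds has weight $2^{j-1}$. Choose an edge of $\pi$ with probability proportional to its weight. In each round it was doubled with probability at most $4/a^2$. So the edges with $j>32J/a^2$ have total weight at most $t/8$, and they include the two edges at the ports.

Each edge of $G$ consists of two gadget edges. Since $t\ge Ke^{\theta J}$, the number of edges of $\pi$ on the path in $G$ is at least
\[\tfrac38\,t\,2^{-32J/a^2}\ge\tfrac38Ke^{\theta J/2}\ge\tfrac38K^{1+c_1/(24a)}~.\]
The last inequality uses $K\le a^{12J}$. As $K=\Theta(k/\alpha)$ and $a=\Theta(\alpha)$, letting $D\to\infty$ proves the theorem.
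\end{proof}

\begin{corollary}\label{cor:hop}
Fix $\alpha\ge1$, $k\ge16\alpha$ and $h$. If every weighted $n$-vertex graph has an $(\alpha,h)$-hopset of size $O(n^{1+1/k})$, then $h\ge c(k/\alpha)^{1+c/\alpha}$.
\end{corollary}
\begin{proof}
Given $n^{1+2/k}$ pairs, keep the original edges on the $h$-hop path of each pair. Connect the ends of all hopset edges with stretch $2$, using Fact \ref{fact:es}. This shows that $\beta(2\alpha,k/2)\le h$.
\end{proof}

\begin{corollary}\label{cor:linear}
For every fixed $\alpha\ge2$ and all large $n$, there are a weighted $n$-vertex graph and $n$ pairs for which every pairwise $\alpha$-spanner has at least $n(\log n)^{1+c/\alpha}$ edges.
\end{corollary}
\begin{proof}
In the proof of Theorem \ref{thm:lowlarge}, take $k=\frac{\ln n}{4\ln\ln n}$ and $D=\lceil k^6\rceil$. The graph has at most $D^{k/2}\le n$ vertices, and at least $\sqrt D$ routes per vertex. Disjoint copies of it fill at least half of the $n$ vertices, and so contain at least $n$ routes. The powers of $\log\log n$ and $\alpha$ are absorbed by decreasing $c$.
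\end{proof}

\section{Upper Bounds for Pairwise Spanners}\label{sec:up}

In this section all parameters are fixed, $n$ is large, and $|\cP|\le n^{1+1/k}$. For each pair we fix a shortest path. We \emph{buy} a few of its edges, and bridge the rest of it through a set $\cQ$ of auxiliary pairs. By Fact \ref{fact:es}, connecting $\cQ$ will cost only $o(n^{1+1/k})$ edges. The overhead is then at most the number of edges bought per pair.

\subsection{Near-exact Pairwise Spanners}

\begin{theorem}\label{thm:upnear}
For every integer $\kappa\ge1$, every $1<k<2^{\kappa+1}-1$ and every $0<\epsilon\le1$, we have $\beta(1+\epsilon,k)\le(C/\epsilon)^\kappa$.
\end{theorem}
\begin{proof}
Let $\cQ$ consist of the pairs counted in Fact \ref{fact:tz}, together with the pairs $(v,p_i(v))$, where $p_i(v)$ is a vertex of $A_i$ nearest to $v$. Connect $\cQ$ with stretch $1+\epsilon$ by Fact \ref{fact:es}.

Fix a demand path of length $L$, and put $T=7\kappa$. A \emph{task} of depth $h\le\kappa$ and counter $z\le T$ is a subpath of length at most $\ell=L(\epsilon/4)^h2^{-z}$, all of whose vertices satisfy $r_{i+1}>4\ell$, where $i=\kappa-h$. The whole path is a task with $h=z=0$. If $i=0$, the ends of the task form a pair of $\cQ$, and nothing more is needed.

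Let $i\ge1$. For $s\ge0$, let $I_s$ be the smallest subpath containing all vertices of the task with $r_i\le\epsilon\ell2^{-s}$. Let $I_{-1}$ be the task itself. Let $s^*$ be the first $s\ge0$ such that $I_s$ is empty, or $I_s$ has length at least $\ell2^{-s-1}$, or $s=T-z$.

For $0\le s\le s^*$, the set $I_{s-1}\setminus I_s$ consists of at most two subpaths, of total length at most $\ell2^{-s}$. Split their vertices into at most $6/\epsilon$ subpaths of length at most $\epsilon\ell2^{-s}/4$. These are tasks of depth $h+1$ and counter $z+s$, and we handle them recursively. Buy the edges between consecutive parts of the task, where the parts are the new tasks and $I_{s^*}$. This is at most one edge per new task.

If $I_{s^*}$ is nonempty, let $x,y$ be its ends and put $r=\epsilon\ell2^{-s^*}\le\ell$. Then
\[\dist(p_i(x),p_i(y))\le\ell+2r<r_{i+1}(x)-r\le r_{i+1}(p_i(x))~.\]
So $x,p_i(x),p_i(y),y$ is a path of auxiliary pairs. It replaces $I_{s^*}$ with additive error at most $4r$.

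The number of tasks of depth $h$ is at most $(6/\epsilon)^h\binom{T+h}h\le(6/\epsilon)^h(8e)^\kappa$, because the values of $s$ along a branch of the recursion add up to at most $T$. Hence we buy at most $2(48e/\epsilon)^\kappa$ edges.

If $I_{s^*}$ has length at least $\ell2^{-s^*-1}$, its error is at most $8\epsilon$ times its length. These subpaths are disjoint, so their errors total at most $8\epsilon L$. For every other nonempty $I_{s^*}$ we have $s^*=T-z$, and these errors total at most
\[\sum_{h<\kappa}(6/\epsilon)^h(8e)^\kappa\cdot4\epsilon L(\epsilon/4)^h2^{-T}\le8\epsilon L\Big(\frac{12e}{128}\Big)^\kappa\le3\epsilon L~.\]
The stretch is thus at most $(1+\epsilon)(1+11\epsilon)\le1+23\epsilon$. Rescaling $\epsilon$ completes the proof.
\end{proof}

\subsection{Large Stretch}

\begin{theorem}\label{thm:uplarge}
For all $k\ge\alpha\ge2$, we have $\beta(\alpha,k)\le C(k/\alpha)^{1+C/\alpha}$.
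\end{theorem}
\begin{proof}
For $\alpha<3200$ this follows from Theorem \ref{thm:upnear} with $\epsilon=1$. So assume that $\alpha\ge3200$.

\medskip\noindent{\bf Scales.}
We separate distance scales by the standard contraction of light edges \cite{KS97}. Put a minimum spanning forest into the spanner. For each power of two $L$, we treat together the pairs at distance in $[L/2,L)$.

The \emph{clusters} at scale $L$ are the components formed by the edges of weight at most $L/n^2$. Any two vertices of a cluster are joined in the forest by a path of length at most $L/n$. Choose a representative in each cluster.

Let $n_L$ be the number of clusters that meet a demand path of this scale. Each of them is left by an edge of weight at most $L$, and hence by a forest edge of weight in $(L/n^2,L]$. Therefore $\sum_Ln_L=O(n\log n)$.

\medskip\noindent{\bf Radii.}
Put $J=\lceil\log(8k)\rceil$ and $J'=\max\{0,J-\lfloor\log(\alpha/1000)\rfloor\}$, so that $2^{J'}=O(k/\alpha)$. Define
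\[\ell_0=L~,\qquad R_0=\alpha L/40~,\qquad R_{j+1}=R_j/2-5\ell_j~.\]
For $j\le J'$, let $\ell_j$ be the least power of two that is at least $40R_j/\alpha$. For $j>J'$, let $\ell_j=\ell_{J'}$.

For $j<J'$ we have $R_{j+1}\ge(\frac12-\frac{400}\alpha)R_j$. For $J'\le j\le J$ we have $R_j\ge R_{J'}2^{J'-j}-10\ell_J\ge\ell_J$. Thus for all relevant $j$,
\[\ell_J\le R_j\le\alpha\ell_j/40\qquad\text{and}\qquad\ell_j/4\le\ell_{j+1}\le\ell_j~.\]
Moreover,
\begin{equation}\label{eq:bought}
L/\ell_J\le\Big(\frac12-\frac{400}\alpha\Big)^{-J'}\le C(k/\alpha)^{1+C/\alpha}~.
\end{equation}
Since $n$ is large, we may assume that $2L/n\le\ell_J$.

\medskip\noindent{\bf Items.}
The position of a vertex on a demand path is its distance from the first endpoint. A \emph{$j$-item} is a nonempty subpath formed by the vertices with positions in an interval $[i\ell_j,(i+1)\ell_j)$. Its \emph{anchor} is its first vertex. Items of different demand paths are counted separately. We buy all edges between consecutive $J$-items, which is at most $L/\ell_J$ edges per pair.

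Put $\delta=\frac1{16k}$, $M_0=n^2$ and $M_{j+1}=n^{2\delta}\sqrt{M_j}$. Then $M_J\le n^{1/(2k)}$. We construct families $\cI_j$ of $j$-items with the following invariant: every anchor in $\cI_j$ is within distance $R_j$ of the anchors of at most $M_j$ items of $\cI_j$. The family $\cI_0$ consists of all demand paths of this scale.

For $j<J$, put $r_j=R_j/2-3\ell_j$. Sample each item of $\cI_j$ with probability $q=n^{-\delta}/\sqrt{M_j}$, and call the sampled anchors \emph{hubs}. By Markov's inequality and a union bound, some outcome has both of the following properties.
\begin{itemize}
\item At most $2n^{-2\delta}|\cI_j|$ pairs of distinct hubs are within distance $R_j$ of each other.
\item Every anchor with more than $3\ln n/q$ anchors of $\cI_j$ within distance $r_j$ has a hub within distance $r_j$.
\end{itemize}
Add these pairs of hubs to $\cQ$. Also pair each of the $n_L$ representatives with its nearest hub, if one is reachable, and add these pairs to $\cQ$.

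An item is \emph{served} if its anchor has a hub within distance $r_j$. The representatives of the clusters of its two ends then have hubs within distance $r_j+2\ell_j$. Their nearest hubs are at distance at most $2r_j+6\ell_j=R_j$ from each other. So three auxiliary pairs of total length at most $2R_j$, together with two forest paths, join the ends of the item. Once $\cQ$ is connected with stretch $2$, this route has length at most $5R_j\le\alpha\ell_j/8$.

Let $\cI_{j+1}$ consist of the $(j+1)$-items inside the unserved items of $\cI_j$. If two new anchors are within distance $R_{j+1}$, then the anchors of their parents are within distance $R_{j+1}+2\ell_j=r_j$. Each parent has at most four children. So the invariant holds, because $12\ln n/q\le M_{j+1}$.

Finally, add to $\cQ$ the pair of ends of every item in $\cI_J$. Since $R_J\ge L/n$, the invariant gives $|\cI_J|\le n_LM_J$.

\medskip\noindent{\bf Size and stretch.}
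Summing over all scales and all $j$,
\[|\cQ|=O\big(n^{1+1/k-2\delta}+n^{1+1/(2k)}\log n\big)~.\]
By Fact \ref{fact:es}, $\cQ$ can be connected with stretch $2$ using $o(n^{1+1/k})$ edges. The overhead is therefore bounded by (\ref{eq:bought}).

Consider a demand pair at distance $\Delta\ge L/2$. Its served items lie in disjoint intervals of $[0,L)$, so their routes have total length at most $\alpha L/8\le\alpha\Delta/4$. The rest of its path consists of bought edges and items of $\cI_J$, and costs at most $2\Delta$. The total is at most $\alpha\Delta$.
\end{proof}

\end{document}
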